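\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{remark*}{Remark}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Forbidden induced subposets of linear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \emph{Lubell mass} of a family of subspaces of $\Fq^n$ is the
expected number of its members on a random complete flag. For a finite poset
$P$, let $\lambda_q(P)$ be the supremum, over all $n$, of the Lubell mass of a
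family with no induced copy of $P$.

\noindent M\'eroueh~\cite{Meroueh} proved a conjecture of Lu and
Milans~\cite{LuMilans} stating that the corresponding quantity for set families
is finite, and this implies that $\lambda_q(P)$ is finite. We determine how
large it can be: $\lambda_q(P)=O(|P|)$ for every $P$, which is best possible.
We also determine its order of magnitude when $P$ is the lattice of subspaces
of $\Fq^d$. It lies between $(\frac14-o(1))d^2$ and $(1+o(1))d^2$ for every
$q$, whereas unions of layers only give $d$. For the Boolean lattice of
dimension $d$ and fixed $q$, the order is $d\log d$.

\noindent It follows that the $k$-color Ramsey number of the lattice of
subspaces of $\Fq^d$, with respect to order-embeddings, is at most
$(1+o(1))kd^2$. We show that it is $\Omega(d^{4/3})$ already for two colors.
\end{abstract}

\section{Introduction}

\textbf{Background and definitions.}
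By the LYM inequality, a random maximal chain of subsets of
$[n]=\{1,\ldots,n\}$ meets an antichain in at most one set on average. The
same average for an arbitrary set family is called its \emph{Lubell mass}, and
bounding it is a standard way of attacking forbidden subposet problems. A map
$\varphi$ between two posets is an \emph{order-embedding} if
$\varphi(x)\le\varphi(y)$ holds exactly when $x\le y$. The image of an
order-embedding of $P$ is an \emph{induced copy} of $P$.

Methuku and P\'alv\"olgyi~\cite{MethukuPalvolgyi} proved that a family of
subsets of $[n]$ with no induced copy of $P$ has at most
$C_P\binom{n}{\lfloor n/2\rfloor}$ members. Lu and Milans~\cite{LuMilans}
conjectured that even the Lubell mass of such a family is bounded in terms of
$P$, and M\'eroueh~\cite{Meroueh} proved this. In general, the constants given
by these proofs are at least exponential in $|P|$. Tomon~\cite{Tomon} showed
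that $C_P$ is polynomial in $|P|$ for posets of bounded height. The main
quantitative problem in this area is to find the right dependence on $P$.

We solve this problem for subspaces. Let $q$ be a prime power. The
\emph{linear lattice} $\Lat_n(q)$ consists of the subspaces of $\Fq^n$,
ordered by inclusion, and its $k$th \emph{layer} consists of the subspaces of
dimension $k$. We write $\Lat(V)$ for the lattice of subspaces of $V$, and
$\Q_d$ for the Boolean lattice of subsets of $[d]$. For
$\F\subseteq\Lat_n(q)$, let $\delta_k$ be the proportion of the $k$th layer
that belongs to $\F$. The \emph{Lubell mass} of $\F$ is
$\ell(\F)=\sum_{k=0}^n\delta_k$. For a nonempty finite poset $P$, let
\[
\lambda_q(P)=\sup\bigl\{\ell(\F):n\ge0,\ \F\subseteq\Lat_n(q)
\text{ contains no induced copy of }P\bigr\}.
\]
Forbidden subposets of linear lattices have been studied
in~\cite{Gerbner,SarkisShahriari,ShahriariYu,XiaoTompkins}, where the emphasis
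is on the size of the family. A middle layer contains a constant proportion of
all subspaces, so the analogue of the Methuku--P\'alv\"olgyi theorem is
trivial here. The analogue of the Lu--Milans problem is not. We are not aware
of a place where it is posed explicitly, and our results do not settle the
corresponding questions for set families.

\textbf{General posets.}
The spans of the subsets of a basis form an induced copy of $\Q_n$ in
$\Lat_n(q)$. Averaging over all bases, as in the covering arguments of
Gerbner~\cite{Gerbner}, shows that $\lambda_q(P)$ is at most its Boolean
counterpart. Together with M\'eroueh's theorem, this gives the only earlier
general bound on $\lambda_q(P)$ that we know of.

Let $\dim_q(P)$ be the least $m$ for which $\Lat_m(q)$ contains an induced
copy of $P$, and let $\ch(P)$ be the number of nonempty chains in $P$. Our
first theorem bounds $\lambda_q(P)$ by these two parameters.

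\begin{thm}\label{thm:upper}
Let $P$ be a nonempty finite poset, let $m=\dim_q(P)$, and let
$\Lambda=\log_q\ch(P)$. Then
\[
\lambda_q(P)\le 2\Lambda+40\sqrt{\Lambda(m+1)}+170(m+1).
\]
In particular, $\lambda_q(P)\le212(|P|+1)$.
\end{thm}

The last statement holds because $\ch(P)\le2^{|P|}$, and because the map
$p\mapsto\operatorname{span}\{e_x:x\le p\}$ shows that $\dim_q(P)\le|P|$. It
is tight up to the constant, since a chain $P$ does not embed in $|P|-1$
layers. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}.

\textbf{Forbidding a lattice.}
A union of $d$ layers contains neither $\Lat_d(q)$ nor $\Q_d$, and any $d+1$
layers contain both. We show that unions of layers are far from extremal for
these two posets, and that Theorem~\ref{thm:upper} is within a factor $4+o(1)$
of the truth for each of them.

\begin{thm}\label{thm:lattices}
For every prime power $q$ and every $d\ge4$, we have
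\[
\frac{(d-2)(d-4)}4\le\lambda_q(\Lat_d(q))\le d^2+O(d^{3/2}),
\]
where the implied constant is absolute. For fixed $q$ and $d\to\infty$, we have
\[
\Bigl(\frac12-o(1)\Bigr)d\log_qd\le\lambda_q(\Q_d)\le(2+o(1))\,d\log_qd.
\]
\end{thm}

The upper bound for $\Lat_d(q)$ cannot be obtained by averaging over bases, as
its Boolean counterpart is exponential in $d$ (see the remark in
Section~\ref{sec:linear}). Both lower bounds come from one explicit
construction. The argument is simpler for $\Q_d$, so we give it first, in
Section~\ref{sec:boolean}, and we treat $\Lat_d(q)$ in
Section~\ref{sec:linear}.

\textbf{Ramsey numbers.}
Axenovich and Walzer~\cite{AxenovichWalzer} proved that every blue-red coloring
of $\Q_{d^2+2d}$ has a monochromatic induced copy of $\Q_d$. Recently,
Gajdzica, Hodor and Micek~\cite{GHM} showed that the dimension of the host has
to be $\Omega((d/\log d)^{3/2})$. Let $R_{q,k}(d)$ be the least $n$ such that
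every $k$-coloring of $\Lat_n(q)$ has a monochromatic induced copy of
$\Lat_d(q)$. Coloring by layers gives $R_{q,k}(d)\ge kd$.

\begin{thm}\label{thm:ramsey}
As $d\to\infty$, uniformly in $q$ and in $k\ge2$, we have
\[
\Bigl(\frac1{32}-o(1)\Bigr)d^{4/3}\le R_{q,k}(d)\le(1+o(1))\,kd^2.
\]
\end{thm}

The lower bound is proved by a probabilistic construction in
Section~\ref{sec:random}. We do not determine the order of magnitude of
$R_{q,2}(d)$.

\section{Upper bound: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $V=\Fq^n$ and $M=m+1$. Let $\mu\ge12$ be an integer, to be chosen at the
end, and let
\[
B=\left\lfloor\frac{2\Lambda+6\mu M}{\mu-6}\right\rfloor+1.
\]
Assume that $\F\subseteq\Lat(V)$ satisfies
\begin{equation}\label{eq:mass}
\ell(\F)\ge(\mu+1)B+2m+1.
\end{equation}
We will find an induced copy of $P$ in $\F$. For $S\subseteq T$, we write
$[S,T]$ for the interval of subspaces between $S$ and $T$, and call it
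\emph{empty} if it has no member of $\F$.

\emph{Outline of the proof.}
We take a random decomposition $V=X\oplus Y$, a copy of $P$ in $\Lat(X)$, and a
complete flag in $Y$. We go through $P$ from the bottom to the top. Each
element starts at the place in the flag where its predecessors stopped, and it
advances along the flag until the interval that it has swept out meets $\F$.
If this procedure runs out of room, then a single chain of $P$ is responsible,
and we obtain a flag of $V$ that is almost entirely covered by empty
intervals. The procedure is a variant of the recursive embedding of Gr\'osz,
Methuku and Tompkins~\cite[Claim~3]{GMT} (see also~\cite{AxenovichWinter}),
with intervals in the place of single sets, as in~\cite{AxenovichWalzer}.

Consecutive layers of $\Lat(V)$ form an expander. From this we deduce that a
random flag is covered by prescribed empty intervals with probability roughly
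at most $q^{-\ell(\F)/2}$. A union bound over the chains of $P$ then shows that
the procedure succeeds with positive probability.

We begin with the expansion property. Write $(k)_q=(q^k-1)/(q-1)$.

\begin{lem}\label{lem:spectral}
Let $0\le k\le l\le n$, and let $S\subseteq T$ be a uniformly random nested
pair of subspaces of $\Fq^n$ of dimensions $k$ and $l$. For all real functions
$f$ and $g$,
\[
|\Cov(f(S),g(T))|\le q^{-(l-k)/2}\sqrt{\Var f(S)\,\Var g(T)}.
\]
Equivalently, the conditional expectation operators between the two layers
multiply variances by at most $q^{-(l-k)}$.
\end{lem}

\begin{proof}
A random complete flag is a Markov chain, so it is enough to treat $l=k+1$.
The case $k=0$ is trivial, so let $k\ge1$. Let $W$ be the inclusion matrix
whose rows and columns are indexed by the layers $k$ and $k+1$. Then
$WW^{\mathsf T}=(n-k)_qI+A$, where $A$ is the adjacency matrix of the
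Grassmann graph on the $k$th layer. By~\cite[Theorem~9.3.3]{BCN}, the
eigenvalues of $A$, in decreasing order, are
\[
q^{j+1}(k-j)_q(n-k-j)_q-(j)_q,\qquad 0\le j\le\min(k,n-k),
\]
and the eigenspace for $j=0$ consists of the constant functions. So the two
largest eigenvalues of $WW^{\mathsf T}$ are $(k+1)_q(n-k)_q$ and
$q(k)_q(n-k-1)_q$. Since $q(i)_q\le(i+1)_q$, the second is at most $1/q$ times
the first, as required.
\end{proof}

For $\dim S\le k\le\dim T$, let $\delta_k(S,T)$ be the proportion of the
$k$-dimensional members of $[S,T]$ that belong to $\F$.

\begin{lem}\label{lem:chebyshev}
Let $\delta=\delta_k(S,V)>0$ and $0<\eta\le1$. Let $Z$ be a uniformly random
subspace of dimension $z$ containing $S$. Then
\begin{align*}
\Prob\bigl(\delta_k(Z,V)\le(1-\eta)\delta\bigr)
 &\le q^{-(k-z)}/(\eta^2\delta)&&\text{if }z\le k,\\
\Prob\bigl(\delta_k(S,Z)=0\bigr)&\le q^{-(z-k)}/\delta&&\text{if }z\ge k.
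\end{align*}
\end{lem}

\begin{proof}
Work in $V/S$. In both cases, the random density is a conditional expectation
of the indicator function of $\F$ on one layer. This function has mean $\delta$
and variance at most $\delta$. Apply Lemma~\ref{lem:spectral} and Chebyshev's
inequality.
\end{proof}

Next we group the layers into \emph{cells}. Let $k_0=m$, and for $i\in[B]$ let
$k_i$ be the least integer with $\sum_{k_{i-1}\le k<k_i}\delta_k\ge\mu$. The
$i$th cell consists of the layers in this sum. Every cell has mass less than
$\mu+1$. By~\eqref{eq:mass}, the layers $m\le k<n-m$ have mass at least
$(\mu+1)B$, so all $B$ cells exist, and
\[
k_B\le n-m,\qquad k_i-k_{i-1}\ge\mu.
\]
The $i$th cell contains a layer $c_i$ with
\begin{equation}\label{eq:test}
\delta_{c_i}\ge q^{-\min(c_i-k_{i-1},\,k_i-c_i)},
\end{equation}
since otherwise its mass would be less than $2\sum_{j\ge0}q^{-j}\le4$.

The following claim is the main estimate.

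\begin{claim}\label{claim:empty}
Let $0\le a_1<b_1<a_2<b_2<\ldots<a_s<b_s\le B$ be integers, and let $I$ be the
set of integers $i$ with $a_j<i\le b_j$ for some $j$. Let
$Z_0\subset\ldots\subset Z_B$ be a uniformly random chain in $\Lat(V)$ with
$\dim Z_i=k_i$. Then
\[
\Prob\bigl([Z_{a_j},Z_{b_j}]\text{ is empty for every }j\in[s]\bigr)
\le q^{(\mu+6)(s+1)-(\mu-4)|I|/2}.
\]
\end{claim}

\begin{proof}
Write $S_0=\{0\}$, $S_j=Z_{a_j}$ and $T_j=Z_{b_j}$. We reveal these subspaces
in $s+1$ stages. At stage $t$ we reveal $T_{t-1}$ (if $t\ge2$) and $S_t$ (if
$t\le s$). Given the earlier stages, each of the two is uniformly distributed
among the subspaces of its dimension that contain $S_{t-1}$.

Let $i\in I$, say $a_j<i\le b_j$. For $0\le t\le j$, put
$x_{i,t}=\delta_{c_i}(S_t,V)$; thus $x_{i,0}=\delta_{c_i}$. We say that $i$ is
\emph{lost at stage $t$} if $t$ is the least element of $[j]$ with
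\[
x_{i,t}\le\bigl(1-2^{-(i-a_t)-1}\bigr)x_{i,t-1}.
\]
If there is no such $t$ and $\delta_{c_i}(S_j,T_j)=0$, we say that $i$ is lost
at stage $j+1$. Whether $i$ is lost at stage $t$ is determined by the first
$t$ stages. If all the intervals are empty, then every $i\in I$ is lost at
exactly one stage.

Suppose that $t\le j+1$ and that $i$ was not lost before stage $t$. The numbers
$i-a_1,\ldots,i-a_j$ are distinct positive integers, so
\[
x_{i,t-1}\ge\Bigl(1-\sum_{r\ge1}2^{-r-1}\Bigr)\delta_{c_i}=\frac{\delta_{c_i}}2.
\]
We bound the conditional probability that $i$ is lost at stage $t$. Let
$\theta=q^{2-\mu}$, and note that $4q^{-\mu}\le\theta\le\frac12$.

If $t\le j$, let $r=i-a_t$. Then
$c_i-\dim S_t\ge c_i-k_{i-1}+\mu(r-1)$. By Lemma~\ref{lem:chebyshev}
and~\eqref{eq:test}, the probability is at most
$2\cdot4^{r+1}q^{-\mu(r-1)}\le32\theta^{r-1}$.

If $t=j+1$, let $r=b_j-i+1$. Then $\dim T_j-c_i\ge k_i-c_i+\mu(r-1)$, and in
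the same way the probability is at most $2q^{-\mu(r-1)}\le32\theta^{r-1}$.

At a given stage, each value $r\ge1$ occurs for at most two elements of $I$,
one in each of the two cases. So if $N\ge1$ elements are lost at this stage,
then one of them has $r\ge N/2$. Given the earlier stages, this has probability
at most
\[
64\sum_{r\ge N/2}\theta^{r-1}\le128\,\theta^{N/2-1}.
\]
The last expression is also a valid bound for $N=0$, where it exceeds $1$.

There are at most $2^{|I|+s}$ sequences $N_1,\ldots,N_{s+1}$ of nonnegative
integers with sum $|I|$. For each of them, we multiply the conditional
probabilities that exactly $N_t$ elements are lost at stage $t$. Hence the
probability in the claim is at most
\[
2^{|I|+s}\,128^{s+1}\,\theta^{|I|/2-s-1}\le q^{(\mu+6)(s+1)-(\mu-4)|I|/2}.
\qedhere
\]
\end{proof}

Now we describe the embedding. Fix a decomposition $V=X\oplus Y$ with
$\dim X=m$, an order-embedding $p\mapsto U_p$ of $P$ into $\Lat(X)$, and a
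complete flag $Y_0\subset\ldots\subset Y_{n-m}$ of $Y$. Replace all of these
objects by their images under one uniformly random element of
$\mathrm{GL}(V)$. Let $u_p=\dim U_p$, and for $0\le i\le B$ let
\[
Z_i^p=U_p\oplus Y_{k_i-u_p}.
\]
This is well defined because $m\le k_i\le n-m$, and it has dimension $k_i$.
Since the $k_i$ are strictly increasing integers,
\begin{equation}\label{eq:nested}
Z_{i'}^{p'}\subseteq Z_i^p\qquad\text{whenever }p'\le p
\text{ and }i\ge i'+u_p-u_{p'}.
\end{equation}

We process the elements of $P$ in the order of a linear extension. Set
\[
a(p)=\begin{cases}
0&\text{if $p$ is minimal},\\
\max_{p'<p}\bigl(b(p')+u_p-u_{p'}\bigr)&\text{otherwise}.
\end{cases}
\]
Let $b(p)$ be the least $b$ with $a(p)<b\le B$ for which
$[Z^p_{a(p)},Z^p_b]$ is not empty, and let $\varphi(p)$ be a member of $\F$ in
this interval. If there is no such $b$, then the procedure \emph{fails at $p$}
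and stops.

If the procedure does not fail, then $\varphi$ is an order-embedding. Indeed,
$p'<p$ implies $\varphi(p')\subseteq\varphi(p)$ by~\eqref{eq:nested}.
Conversely, the projection of $\varphi(p)$ to $X$ along $Y$ is $U_p$, so
$\varphi(p')\subseteq\varphi(p)$ implies $U_{p'}\subseteq U_p$, that is,
$p'\le p$.

\begin{claim}\label{claim:success}
The procedure fails with probability less than $1$.
\end{claim}

\begin{proof}
Suppose that it fails at $p$. Starting from $p$, repeatedly pass to a
predecessor that attains the maximum in the definition of $a$. This gives a
chain $p_1<\ldots<p_h=p$ with $p_1$ minimal. The dimensions $u_{p_j}$ are
strictly increasing, so $h\le M$. Let $a_j=a(p_j)$, let $b_j=b(p_j)-1$ for
$j<h$, and let $b_h=B$. Then $a_1=0$, and for $j<h$ we have
\begin{equation}\label{eq:record}
a_j\le b_j<B,\qquad a_{j+1}=b_j+1+u_{p_{j+1}}-u_{p_j}.
\end{equation}
Let $J=\{j\in[h]:a_j<b_j\}$. By the definition of $b$ and of failure,
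\begin{equation}\label{eq:event}
[Z^{p_j}_{a_j},Z^{p_j}_{b_j}]\text{ is empty for every }j\in J.
\end{equation}

A \emph{record} is a chain $p_1<\ldots<p_h$ together with integers $a_j,b_j$
that satisfy $a_1=0$, $b_h=B$ and~\eqref{eq:record}. A record is determined by
the chain and the set $\{b_1,\ldots,b_{h-1}\}\subseteq\{0,\ldots,B-1\}$, so
there are at most $2^B\ch(P)$ records. For every record,
\[
\sum_{j\in J}(b_j-a_j)\ge\sum_{j=1}^h(b_j-a_j)
=B-(h-1)-(u_{p_h}-u_{p_1})\ge B-2m>0.
\]

Fix a record. By~\eqref{eq:record}, we have $a_{j'}>b_j+u_{p_{j'}}-u_{p_j}$
whenever $j<j'$. So, by~\eqref{eq:nested}, the endpoints of the intervals
in~\eqref{eq:event} form a chain. This chain is the image of a fixed chain
under a uniformly random element of $\mathrm{GL}(V)$, so it is uniformly
distributed among the chains with the same dimensions. We can therefore apply
Claim~\ref{claim:empty} with $s=|J|\le M$.

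Summing over all records, we find that the probability of failure is at most
$q^E$, where
\begin{align*}
E&=\Lambda+B+(\mu+6)(M+1)-\frac{\mu-4}2(B-2m)\\
 &=\Lambda+(2\mu+2)M+10-\frac{\mu-6}2B
 \ \le\ \Lambda+3\mu M-\frac{\mu-6}2B\ <\ 0.
\end{align*}
Here we used $\mu\ge12$ and the definition of $B$.
\end{proof}

Thus every family satisfying~\eqref{eq:mass} contains an induced copy of $P$.
For $\mu\ge12$, we have $\frac{\mu+1}{\mu-6}\le1+\frac{14}\mu\le\frac{13}6$,
and so
\[
\lambda_q(P)\le\frac{\mu+1}{\mu-6}(2\Lambda+6\mu M)+\mu+2M
\le2\Lambda+\frac{28\Lambda}\mu+(14\mu+2)M.
\]
With $\mu=12+\lfloor\sqrt{2\Lambda/M}\rfloor$, the right-hand side is at most
$2\Lambda+28\sqrt{2\Lambda M}+170M$. As $28\sqrt2<40$,
Theorem~\ref{thm:upper} follows.

\begin{remark*}
The upper bounds in Theorems~\ref{thm:lattices} and~\ref{thm:ramsey} are now
immediate. Both $\Lat_d(q)$ and $\Q_d$ have $\dim_q$ equal to $d$, and their
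maximal chains have $d+1$ elements. They have at most $q^{d(d+1)/2}$ and
exactly $d!$ maximal chains, respectively. Hence
\[
\log_q\ch(\Lat_d(q))\le\frac{(d+1)(d+2)}2,\qquad
\log_q\ch(\Q_d)\le d\log_qd+d+1,
\]
and we apply Theorem~\ref{thm:upper}. In a $k$-coloring of $\Lat_n(q)$, some
color class has Lubell mass at least $(n+1)/k$, so
$R_{q,k}(d)\le k\lambda_q(\Lat_d(q))$.
\end{remark*}

\section{Lower bounds}

\subsection{An explicit construction showing
$\lambda_q(\Q_d)\ge(\frac12-o(1))d\log_qd$}\label{sec:boolean}

We divide the layers into slabs, and in each slab we keep the subspaces that
are in general position with respect to one fixed subspace. Very little mass
is lost, but an embedded lattice can be forced out of each slab in two steps.
Families defined by linear independence were used by Ellis, Ivan and
Leader~\cite{EIL} to avoid daisies and subcubes, and forcing an embedding
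through successive slabs is the strategy of~\cite{GHM}.

Let $w_1,\ldots,w_t$ be nonnegative integers. Let $n_j=w_1+\ldots+w_j$, with
$n_0=0$, and let $n=n_t$ and $V=\Fq^n$. The $j$th \emph{slab} consists of the
subspaces $S$ with $n_{j-1}\le\dim S<n_j$. For each $j\in[t]$, fix a subspace
$H_j$ of codimension $n_j$, and let
\[
\F(w_1,\ldots,w_t)=\bigcup_{j=1}^t
\bigl\{S\text{ in the $j$th slab}:S\cap H_j=\{0\}\bigr\}.
\]
Every member of this family has dimension less than $n_t$, and every member
$S$ in the $j$th slab satisfies
\begin{equation}\label{eq:codim}
\codim(S+H_j)=n_j-\dim S\le w_j.
\end{equation}

\begin{claim}\label{claim:dense}
The Lubell mass of $\F(w_1,\ldots,w_t)$ is at least $\sum_{j=1}^t(w_j-1)$.
\end{claim}

\begin{proof}
A random $k$-dimensional subspace contains a given one-dimensional subspace
with probability $(k)_q/(n)_q\le q^{k-n}$. The space $H_j$ has fewer than
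$q^{n-n_j}/(q-1)$ one-dimensional subspaces. So the mass missing from the
$j$th slab is at most $\sum_{k<n_j}q^{k-n_j}/(q-1)\le(q-1)^{-2}\le1$.
\end{proof}

All three of our constructions rely on the following lemma.

\begin{lem}\label{lem:pigeon}
Let $S$ and $H$ be subspaces of $V$, and let $\Sigma$ be a set of at least
$q^{\codim(S+H)}$ nonzero vectors of $V/S$. Then there are $v,v'\in\Sigma$,
possibly equal, such that every subspace $T\supseteq S$ with $v,v'\in T/S$
satisfies $\dim(T\cap H)>\dim(S\cap H)$.
\end{lem}

\begin{proof}
Two distinct elements of $\Sigma\cup\{0\}$ have the same image in $V/(S+H)$.
Let $\{v,v'\}$ consist of those of the two that are nonzero. If $v,v'\in T/S$,
then $T/S$ contains a nonzero vector of $(S+H)/S$. Since $S\subseteq T$, it
follows that $T$ contains a vector of $H\setminus S$.
\end{proof}

Now take $t=\lfloor d/2\rfloor$ and $w_j=\lfloor\log_q(d-2j+2)\rfloor$, and let
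$\F=\F(w_1,\ldots,w_t)$. By Claim~\ref{claim:dense}, for fixed $q$,
\[
\ell(\F)\ge\log_q(t!)-2t=\Bigl(\frac12-o(1)\Bigr)d\log_qd.
\]
Suppose that $\varphi:\Q_d\to\F$ is an order-embedding. We construct sets
$A_0,\ldots,A_t\subseteq[d]$ with $|A_j|\le2j$ and $\dim\varphi(A_j)\ge n_j$.
For $j=t$, this is a contradiction.

Let $A_0=\emptyset$. Given $A=A_{j-1}$, let $S=\varphi(A)$. If
$\dim S\ge n_j$, take $A_j=A$. Otherwise $S$ lies in the $j$th slab. For each
$x\in[d]\setminus A$, choose
\[
v_x\in\varphi(A\cup\{x\})\setminus\varphi([d]\setminus\{x\}).
\]
The subspace $\varphi([d]\setminus\{x\})$ contains $S$ and every $v_y$ with
$y\ne x$. So the vectors $v_x$ are distinct and nonzero modulo $S$, and there
are at least $d-2j+2\ge q^{w_j}$ of them. By~\eqref{eq:codim} and
Lemma~\ref{lem:pigeon}, there are $x$ and $y$ such that $A_j=A\cup\{x,y\}$
satisfies $\varphi(A_j)\cap H_j\ne\{0\}$. Then $\varphi(A_j)$, being a member
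of $\F$, is not in the $j$th slab. It contains $S$, so
$\dim\varphi(A_j)\ge n_j$, as required.

\subsection{An explicit construction showing
$\lambda_q(\Lat_d(q))\ge(d-2)(d-4)/4$}\label{sec:linear}

An order-embedding of a linear lattice need not come from a linear map, and one
vector may lie in the images of many one-dimensional subspaces. We show that
exponentially many vectors are nevertheless available for
Lemma~\ref{lem:pigeon}.

\begin{lem}\label{lem:twostep}
Let $\varphi:\Lat(X)\to\Lat(V)$ be an order-embedding, where $X$ and $V$ are
finite-dimensional spaces over $\Fq$. Let $U$ be a subspace of $X$ of
codimension $r\ge3$, and let $H$ be a subspace of $V$ with
$\codim(\varphi(U)+H)\le r-3$. Then there is a subspace $U'\supseteq U$ such
that $\dim U'\le\dim U+2$ and
\[
\dim(\varphi(U')\cap H)>\dim(\varphi(U)\cap H).
\]
\end{lem}

\begin{proof}
Let $S=\varphi(U)$. Call the members of $[U,X]$ of dimension $\dim U+1$
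\emph{points}, and those of dimension $\dim X-1$ \emph{hyperplanes}. There are
$(r)_q$ of each kind, and there are $q^{r-1}(r)_q$ pairs $(x,W)$ of a point and
a hyperplane with $x\not\subseteq W$.

Let $\Sigma$ be the set of nonzero vectors of $V/S$ that lie in $\varphi(x)/S$
for some point $x$. For $v\in\Sigma$, let $\mathcal A_v$ be the set of points
$x$ with $v\in\varphi(x)/S$, and let $\mathcal B_v$ be the set of hyperplanes
$W$ with $v\notin\varphi(W)/S$. As $\varphi$ is an order-embedding,
\begin{equation}\label{eq:cover}
\bigcup_{v\in\Sigma}\mathcal A_v\times\mathcal B_v
=\{(x,W):x\not\subseteq W\}.
\end{equation}

Fix $v\in\Sigma$, and let $\alpha=|\mathcal A_v|/(r)_q$ and
$\beta=|\mathcal B_v|/(r)_q$. No member of $\mathcal A_v$ is contained in a
member of $\mathcal B_v$, so their indicator functions have covariance
$-\alpha\beta$ on a random nested pair. Lemma~\ref{lem:spectral}, applied to
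the layers $1$ and $r-1$ of $\Lat(X/U)$, gives
$\alpha\beta\le q^{-(r-2)/2}\sqrt{\alpha\beta}$, that is,
$\alpha\beta\le q^{2-r}$. So, by~\eqref{eq:cover},
\[
|\Sigma|\ge\frac{q^{r-1}(r)_q}{q^{2-r}(r)_q^2}\ge q^{r-3}.
\]
Let $v$ and $v'$ be given by Lemma~\ref{lem:pigeon}. Choose points
$x\in\mathcal A_v$ and $x'\in\mathcal A_{v'}$, and take $U'=x+x'$.
\end{proof}

Let $t=\lfloor d/2\rfloor-1$ and $w_j=d-2j-1$, and let
$\F=\F(w_1,\ldots,w_t)$. By Claim~\ref{claim:dense},
\[
\ell(\F)\ge t(d-3-t)\ge\frac{(d-2)(d-4)}4.
\]
Suppose that $\varphi:\Lat_d(q)\to\F$ is an order-embedding. As before, we
reach a contradiction by constructing subspaces $U_0,\ldots,U_t$ with
$\dim U_j\le2j$ and $\dim\varphi(U_j)\ge n_j$.

Let $U_0=\{0\}$. If $\dim\varphi(U_{j-1})\ge n_j$, take $U_j=U_{j-1}$.
Otherwise $\varphi(U_{j-1})$ lies in the $j$th slab. The codimension of
$U_{j-1}$ is at least $d-2j+2=w_j+3$. By~\eqref{eq:codim} and
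Lemma~\ref{lem:twostep}, there is a subspace $U_j\supseteq U_{j-1}$ of
dimension at most $2j$ with $\varphi(U_j)\cap H_j\ne\{0\}$. This forces
$\dim\varphi(U_j)\ge n_j$, and Theorem~\ref{thm:lattices} is proved.

\begin{remark*}
If $d\ge3$ and $\Lat_d(q)$ has an induced copy in $\Q_N$, then the same count,
with elements of $[N]$ in the place of vectors, gives $N\ge q^{d-3}$. So a set
family with no induced copy of $\Lat_d(q)$ can have Lubell mass $q^{d-3}$: take
the whole Boolean lattice of dimension $q^{d-3}-1$.
\end{remark*}

\subsection{A probabilistic construction showing
$R_{q,2}(d)\ge(\frac1{32}-o(1))d^{4/3}$}\label{sec:random}

We use the scheme of Gajdzica, Hodor and Micek~\cite{GHM}. Each slab has many
monotone tests that are hard to pass, and an element is blue if it passes one
of them. A red copy is then pushed upwards through the slabs, and a blue copy
is pushed downwards. Our tests are rank conditions, and
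Lemma~\ref{lem:twostep} supplies the steps in both directions.

Let $d$ be larger than a suitable absolute constant, and let
\[
w=\lfloor d/8\rfloor,\qquad t=\lfloor d^{1/3}/4\rfloor,\qquad
\kappa=3t^2,\qquad n=tw,\qquad V=\Fq^n.
\]
In this subsection, the $j$th slab consists of the subspaces $S$ with
$jw\le\dim S<(j+1)w$, where $2\le j\le t-1$. For each such $j$ and each
$i\in[n^2]$, choose linear maps
\[
f_{j,i}:V\to\Fq^{(j+2)w},\qquad g_{j,i}:V\to\Fq^{(j-1)w},
\]
all independently and uniformly at random. Call $(j,i)$ \emph{heavy for $S$} if
$\dim(S\cap\ker f_{j,i})\ge\kappa$.

\begin{claim}\label{claim:random}
The maps can be chosen so that
\begin{itemize}
\item[(i)] for every $j$ and every subspace $S$ with $\dim S\ge jw$, some
$g_{j,i}$ is surjective on $S$, and
\item[(ii)] for every chain $S_2\subseteq\ldots\subseteq S_{t-1}$ with
$\dim S_j<(j+1)w$ for all $j$, there are fewer than $w$ pairs $(j,i)$ such that
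$(j,i)$ is heavy for $S_j$.
\end{itemize}
\end{claim}

\begin{proof}
If $g_{j,i}$ is not surjective on $S$, then a nonzero functional vanishes on
$g_{j,i}(S)$. For $\dim S\ge jw$, this has probability at most
$q^{(j-1)w}q^{-jw}=q^{-w}$. There are at most $q^{n^2}$ subspaces, so (i) fails
with probability at most $tq^{n^2-wn^2}=o(1)$.

If $(j,i)$ is heavy for $S_j$, then $f_{j,i}$ vanishes on some $\kappa$
linearly independent vectors of $S_j$. This has probability at most
$q^{\kappa(j+1)w}q^{-\kappa(j+2)w}=q^{-\kappa w}$, and for a fixed chain these
events are independent. A chain is determined by an ordered basis and a
sequence of dimensions, so there are at most $q^{n^2}n^t$ chains as in (ii).
Since $\kappa w^2=3n^2$, the probability that (ii) fails is at most
\[
q^{n^2}n^t\,(tn^2)^w\,q^{-\kappa w^2}\le n^{t+3w}q^{-2n^2}=o(1).\qedhere
\]
\end{proof}

Fix such maps. Color a subspace $S$ in the $j$th slab blue if, for some $i$,
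the pair $(j,i)$ is heavy for $S$ and $g_{j,i}$ is surjective on $S$. Color $V$
blue as well. Color all other subspaces red, including those of dimension less
than $2w$. Let $X=\Fq^d$, and let $\varphi:\Lat(X)\to\Lat(V)$ be an
order-embedding.

Suppose first that the image of $\varphi$ is red. Start with any subspace
$U\subseteq X$ of dimension $2w$; then $\dim\varphi(U)\ge2w$. For
$j=2,\ldots,t-1$ in turn, we enlarge $U$ by at most $2\kappa$ dimensions so
that $\dim\varphi(U)\ge(j+1)w$. Throughout this process, the codimension of $U$
is at least
\[
d-2w-2\kappa t\ge d/2\ge2w+\kappa+3.
\]
At step $j$, there is nothing to do unless $\varphi(U)$ lies in the $j$th slab.
In that case, by (i), choose $i$ such that $g_{j,i}$ is surjective on
$\varphi(U)$. It remains surjective when $U$ is enlarged. Let
$H=\ker f_{j,i}$. As long as $\varphi(U)$ stays in the slab, its color implies
that $\dim(\varphi(U)\cap H)<\kappa$, and hence
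\[
\codim(\varphi(U)+H)=\dim f_{j,i}(V)-\dim f_{j,i}(\varphi(U))\le2w+\kappa.
\]
So Lemma~\ref{lem:twostep} allows us to increase $\dim(\varphi(U)\cap H)$ by
adding at most two dimensions to $U$. After at most $\kappa$ applications,
$\varphi(U)$ must have left the slab. After the last step we have
$\varphi(U)=V$, which is blue, a contradiction.

Suppose now that the image of $\varphi$ is blue. Start with a hyperplane $U$ of
$X$; then $\dim\varphi(U)<tw$. For $j=t-1,\ldots,2$ in turn, let $S_j$ be the
current value of $\varphi(U)$, so that $\dim S_j<(j+1)w$. We shrink $U$ by at
most two dimensions for each pair $(j,i)$ that is heavy for $S_j$, and achieve
$\dim\varphi(U)<jw$. By (ii), applied with $\{0\}$ in the place of the
subspaces that are not yet defined, we have $\dim U\ge d-1-2w\ge2w+3$
throughout.

At step $j$, consider the pairs $(j,i)$ that are heavy for $S_j$, one at a
time. Suppose that $\varphi(U)$ is still in the $j$th slab and that $g_{j,i}$
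is surjective on it. Let $H\subseteq V^*$ be the span of the coordinate
functionals of $g_{j,i}$. Writing $\perp$ for annihilators, we have
$\dim H=(j-1)w$ and $H\cap\varphi(U)^\perp=\{0\}$, so
\[
\codim(\varphi(U)^\perp+H)=\dim\varphi(U)-(j-1)w<2w.
\]
The map $W\mapsto\varphi(W^\perp)^\perp$ is an order-embedding of $\Lat(X^*)$
into $\Lat(V^*)$. Apply Lemma~\ref{lem:twostep} to this map at $U^\perp$, whose
codimension is $\dim U$. We obtain $U'\subseteq U$ with $\dim U'\ge\dim U-2$
such that a nonzero member of $H$ vanishes on $\varphi(U')$. Replace $U$ by
$U'$. From now on, $g_{j,i}$ is not surjective on $\varphi(U)$.

Every pair $(j,i)$ that is heavy for a subspace of $S_j$ is also heavy for
$S_j$. So if $\varphi(U)$ were still in the $j$th slab after all these pairs
have been treated, it would be red. Hence $\dim\varphi(U)<jw$. After the last
step we have $\dim\varphi(U)<2w$, so $\varphi(U)$ is red, a contradiction.

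Therefore $R_{q,k}(d)\ge R_{q,2}(d)>n=(\frac1{32}-o(1))d^{4/3}$, which proves
Theorem~\ref{thm:ramsey}.

\end{document}
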